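\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Metacyclic Jacobians with complex multiplication: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carocca, Lange and Rodr\'iguez obtained two series of simple Jacobians with complex multiplication from metacyclic coverings of the projective line. We give a short proof of both of their theorems. The complex multiplication, the isogeny decomposition and the simplicity are all read off from the trace of one automorphism on holomorphic differentials. In the first series this trace is given by a sum of three cotangents, and simplicity comes down to the inequality $\cot 2\theta<\frac12\cot\theta$.
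\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a CM-field. We say that an abelian variety $A$ has \emph{complex multiplication by $K$} if $[K:\QQ]=2\dim A$ and $K$ embeds in $\End_\QQ(A)$. We say the same of a curve when it holds for its Jacobian. Building on work of Ellenberg \cite{e}, Carocca, Lange and Rodr\'iguez \cite{clr} found two series of such curves with simple Jacobians. The purpose of this note is to prove their two theorems by one elementary argument.

The first series comes from the groups
$$
G_{q,n}=\langle a,b\mid a^q=b^n=1,\ b^{-1}ab=a^k\rangle ,
$$
where $q$ is an odd prime and $k$, with $1<k<q$, has odd order $n$ modulo $q$. Put $H=\langle b\rangle$ and let $\zeta$ be a primitive $q$-th root of unity. The fixed field of $\zeta\mapsto\zeta^k$ is the subfield $\QQ(\zeta^{(n)})$ of index $n$ in $\QQ(\zeta)$. It is a CM-field because $n$ is odd.

\begin{thm}[\cite{clr}]\label{thm1}
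Over an algebraically closed field $\cK$ of characteristic $0$, let $Y\to\PP^1$ be a Galois covering with group $G_{q,n}$, whose $r$ branch points have ramification indices $n_1,\dots,n_r$. Put $X=Y/H$.
\begin{enumerate}
\item $X$ has complex multiplication by $\QQ(\zeta^{(n)})$ precisely when $n=r=3$ and the indices are $q,3,3$ in some order.
\item For each prime $q\equiv1\bmod 3$ such a curve $Y$ exists, and it is unique up to isomorphism.
\end{enumerate}
For this curve:
\begin{enumerate}
\setcounter{enumi}{2}
\item $JY$ and $JX^3$ are isogenous.
\item $JX$ is simple and has dimension $(q-1)/6$.
\item If $\omega$ is a primitive cube root of unity and $x$ a suitable coordinate on $\PP^1$, then $\cK(Y)=\cK(z,y)$ with
$$
z^3=\frac{x}{x-2},\qquad y^q=(z-1)(z-\omega)^k(z-\omega^2)^{k^2}.
$$
\end{enumerate}
\end{thm}

The second series comes from the groups
$$
G_m=\langle a,b\mid a^{2^m}=b^2=1,\ bab=a^d\rangle,\qquad d=2^{m-1}-1,\quad m\ge3 .
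$$
Let $\xi$ be a primitive $2^m$-th root of unity. Then $\xi^d=-\xi^{-1}$, so $K_m=\QQ(\xi+\xi^d)$ is a non-real abelian field, hence a CM-field.

\begin{thm}[\cite{clr}]\label{thm2}
Let $m\geq 3$.
\begin{enumerate}
\item The group $G_m$ is the Galois group of a covering $Y\to\PP^1$ with three branch points and monodromy $a$, $b$, $ab$.
\end{enumerate}
For any such covering put $X=Y/\langle b\rangle$, and let $P$ be the Prym variety of $Y\to X$. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item Both $X$ and $P$ have complex multiplication by $K_m$.
\item $JY$ and $JX^2$ are isogenous.
\item $JX$ and $P$ are principally polarized, simple, of dimension $2^{m-3}$, and isogenous to each other.
\item Both $Y$ and $X$ are hyperelliptic, and $Y$ is the curve $y^2=x(x^{2^{m-1}}-1)$.
\end{enumerate}
\end{thm}

The hardest point is the simplicity in Theorem \ref{thm1}. In \cite{clr} the complex multiplication comes from a double coset algebra and the isogeny from the group algebra decomposition. The CM-type is then computed by the Chevalley--Weil formula and tested against a primitivity criterion of Shimura and Taniyama. (In the arXiv version, the verification of the sign condition in that criterion is only indicated.) Since $Y$ is a quotient of a Fermat curve, simplicity also follows from the theorem of Koblitz and Rohrlich \cite{kr}, which rests on the nonvanishing of $L(1,\chi)$ for odd Dirichlet characters; see also \cite{gr} and \cite[Section 2]{fgl}. Theorem \ref{thm1} was recently applied in \cite{t}, and the second series is treated through explicit equations in \cite{tt}.

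The proof below needs no character tables, CM-types or $L$-values. It uses only the traces of the powers of $a$ on holomorphic differentials. The passage from traces to endomorphisms (Proposition \ref{crit}) is a form of the classical relation between primitive CM-types and reflex fields \cite[\S8]{st}, and we prove it directly. The step that we have not found in earlier work is the estimate of Lemma \ref{cot}, which separates these traces by their size. The Hurwitz formula and Kummer theory play the same roles as in \cite{clr}, and the explicit differentials of Section 4 are used also in \cite{tt}.

Section 2 lists the textbook facts we need and proves the criterion. Section 3 is devoted to Theorem \ref{thm1}: the ramification is determined in 3.1, the Jacobians in 3.2 and the function field in 3.3. Section 4 proves Theorem \ref{thm2}, and shows that $P$ is even isomorphic to $JX$.

\section{Preliminaries}

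\subsection{Notation and standard facts}
Curves are smooth, projective and connected. Hyperelliptic means admitting a map of degree $2$ to $\PP^1$, and $\sim$ denotes isogeny. For an automorphism $\sigma$ of a curve $Y$, we write $\tr(\sigma)$ for the trace of $\sigma^*$ on $H^0(Y,\omega_Y)$.

The proof of Proposition \ref{ram} is valid over any $\cK$. All later coverings have three branch points, which we may take to be rational. Coverings with these branch points, and homomorphisms of abelian varieties, are unchanged by extension from $\overline\QQ$ to another algebraically closed field (see \cite[\S6.3]{s} and \cite{c}). Outside Proposition \ref{ram} we therefore work over $\CC$.

Besides the Hurwitz formula, Riemann's existence theorem and Kummer theory, we use the following facts.

\smallskip
\noindent(A) \emph{Wedderburn's theorem} \cite[XVII, \S3]{l}. If a $\QQ$-algebra $E$ acts faithfully and irreducibly on a finite-dimensional space $V$, with commutant $C$, then $E=\End_C(V)$.

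\smallskip
\noindent(B) \emph{Poincar\'e reducibility} \cite[\S5.3]{bl}. Every abelian variety $A$ is isogenous to a product $\prod B_\nu^{e_\nu}$ with the $B_\nu$ simple and pairwise non-isogenous, and $\End_\QQ(A)\simeq\prod M_{e_\nu}(\End_\QQ B_\nu)$.

\smallskip
\noindent(C) \emph{Eichler's trace formula} \cite[V.2.9]{fk}. Let $\sigma\neq1$ be an automorphism of a curve of genus at least $2$, with derivative $\varepsilon_Q=e^{2i\theta_Q}$ at each fixed point $Q$. Then
$$
\tr(\sigma)=1+\sum_Q\frac{\varepsilon_Q}{1-\varepsilon_Q}=1+\frac12\sum_Q(-1+i\cot\theta_Q).
$$

\noindent(D) If $\pi:Y\to X$ is a ramified double covering, then $\pi^*:JX\to JY$ is injective and pulls the canonical polarization of $JY$ back to twice that of $JX$ \cite[11.4.3, 12.3.1]{bl}.

\subsection{A trace criterion}
Let $a$ and $b$ be automorphisms of a curve $Y$, of orders $M$ and $n$. Suppose that $b^{-1}ab=a^k$, where $k$ has order $n$ in $(\ZZ/M)^\times$. Put $X=Y/\langle b\rangle$, and let $K\subset\QQ(\zeta_M)$ be the fixed field of $\zeta_M\mapsto\zeta_M^k$.

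\begin{prop}\label{crit}
Assume that
\begin{enumerate}
\item[(i)] the characteristic polynomial of $a$ on $H_1(Y,\QQ)$ is the $M$-th cyclotomic polynomial;
\item[(ii)] for $u\in(\ZZ/M)^\times$, the equality $\tr(a^u)=\tr(a)$ implies $u\in\langle k\rangle$.
\end{enumerate}
Then $JX$ is simple of dimension $\frac12[K:\QQ]$, $\End_\QQ(JX)\simeq K$, and $JY\sim JX^n$.
\end{prop}

\begin{proof}
The algebra $E=\End_\QQ(JY)$ acts faithfully on $V=H_1(Y,\QQ)$. By (i), its subalgebra $L=\QQ[a]$ is the field $\QQ(\zeta_M)$, and $V$ is one-dimensional over $L$. Identify $V$ with $L$. The commutant $C$ of $E$ commutes with $a$, so it is a subfield of $L$. It also commutes with $b$, so $C\subset K$. As $V$ is irreducible already under $L$, (A) gives $E=\End_C(V)$.

Let $\sigma\in\Gal(L/C)$, say $\sigma(a)=a^u$. Viewed as a map $V\to V$, $\sigma$ is $C$-linear and bijective, hence a unit of $E$, and $\sigma a\sigma^{-1}=a^u$. Since $E$ acts on $H^0(Y,\omega_Y)$, this gives $\tr(a^u)=\tr(a)$. By (ii), $\sigma$ fixes $K$. Thus $C=K$ and $E\simeq M_n(K)$. By (B), $JY\sim B^n$ with $B$ simple and $\End_\QQ(B)\simeq K$.

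Finally, $b$ permutes the eigenlines of $a$ in $V\otimes\CC$ in orbits of length $n$. Hence
$$
2g(X)=\dim V^{\langle b\rangle}=\tfrac1n\dim V=[K:\QQ],
$$
and $g(X)=\dim B$. As $JX$ is isogenous to an abelian subvariety of $B^n$, it is isogenous to $B$.
\end{proof}

\section{Curves with Galois group $G_{q,n}$}

\subsection{The ramification}
Let $Y$ and $X$ be as in Theorem \ref{thm1}, and write $G=G_{q,n}$ and $N=\langle a\rangle$.

\begin{prop}\label{ram}
If $X$ has complex multiplication by $\QQ(\zeta^{(n)})$, then $n=r=3$ and the ramification indices are $q,3,3$.
\end{prop}

\begin{proof}
The group $G$ acts faithfully on $G/H=\ZZ/q$ by the maps $w\mapsto\lambda w+\mu$ with $\lambda\in\langle k\rangle$. So a nontrivial element of $N$ is a $q$-cycle. An element outside $N$ has order $e$ dividing $n$, one fixed point, and $(q-1)/e$ cycles of length $e$.

Let $n_1,\dots,n_s$ be the indices dividing $n$, and let the other $t$ indices equal $q$. We have $s\ge2$, because $Y/N\to\PP^1$ has degree $n>1$ and so has at least two branch points. The Hurwitz formula for $X\to\PP^1$ reads
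$$
2g(X)=(q-1)\Bigl(t-2+\sum_{\nu=1}^s\bigl(1-\tfrac1{n_\nu}\bigr)\Bigr).
$$
By hypothesis this equals $(q-1)/n$, that is,
$$
nt+\sum_{\nu=1}^s\Bigl(n-\frac n{n_\nu}\Bigr)=2n+1 .
$$
Since $n$ is odd, each term of the sum is even and at least $2n/3$. Thus $t$ is odd, and the left side is at least $7n/3\ge 2n+1$. Equality forces $n=3$, $t=1$ and $s=2$.
\end{proof}

Conversely, let $q\equiv1\bmod3$ and $n=3$. The elements $a,b,(ab)^{-1}$ generate $G$, have product $1$ and have orders $q,3,3$. So a covering with these indices exists. For the rest of the section $Y$ is any covering with group $G_{q,3}$ and indices $q,3,3$.

\subsection{The Jacobians $JY$ and $JX$}
The curve $Z=Y/N$ is a cyclic triple covering of $\PP^1$ with two branch points, so it has genus $0$. The covering $Y\to Z$ is ramified exactly at the three points of $Y$ over the branch point of index $q$. Hence $g(Y)=(q-1)/2$. Since $g(Z)=0$, the automorphism $a$ has no eigenvalue $1$ on the $(q-1)$-dimensional space $H_1(Y,\QQ)$. This proves condition (i) of Proposition \ref{crit}.

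Write the three points as $Q_j=b^{-j}Q_0$ for $j=0,1,2$. Replacing $a$ by another generator of $N$ preserves the relations of $G$, so we may assume that $a$ has derivative $\zeta=e^{2\pi i/q}$ at $Q_0$. As $b^jab^{-j}=a^{k^{-j}}$, with the exponent taken modulo $q$,
\begin{equation}\label{rot}
a\text{ has derivative }\zeta^{k^{-j}}\text{ at }Q_j .
\end{equation}
For $u\in(\ZZ/q)^\times$ put
$$
c(u)=\cot\frac{\pi u}{q},\qquad T(u)=c(u)+c(ku)+c(k^2u).
$$
By (C) and \eqref{rot}, $\tr(a^u)=\frac12(-1+iT(u))$. So condition (ii) is the following lemma.

\begin{lem}\label{cot}
If $T(u)=T(1)$, then $u\in\langle k\rangle$.
\end{lem}

\begin{proof}
Since $1+k+k^2\equiv0\bmod q$, the three angles in $T(u)$ add up to a multiple of $\pi$. For such angles the addition formula gives the familiar identity $\cot\alpha\cot\beta+\cot\beta\cot\gamma+\cot\gamma\cot\alpha=1$. Therefore
$$
T(u)^2=2+c(u)^2+c(ku)^2+c(k^2u)^2 .
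$$
In particular $T(1)^2\ge2+c(1)^2$.

If $u\notin\pm\langle k\rangle$, then none of $u,ku,k^2u$ is $\pm1$. Each of the three cotangents then has absolute value at most
$$
c(2)=\tfrac12\bigl(\cot\tfrac\pi q-\tan\tfrac\pi q\bigr)<\tfrac12c(1),
$$
so $T(u)^2<2+\frac34c(1)^2<T(1)^2$. If $u\in-\langle k\rangle$, then $T(u)=-T(1)\neq T(1)$.
\end{proof}

Proposition \ref{crit} now shows that $JX$ is simple of dimension $(q-1)/6$, that $\End_\QQ(JX)\simeq\QQ(\zeta^{(3)})$, and that $JY\sim JX^3$. Together with Proposition \ref{ram}, this proves parts (1), (3) and (4) of Theorem \ref{thm1}.

\subsection{The function field of $Y$}
Choose the coordinate $z$ on $Z\simeq\PP^1$ that takes the value $\omega^j$ at the image of $Q_j$, for $j=0,1,2$. Then $b^{-1}$ induces the M\"obius transformation $z\mapsto\omega z$, since the two agree at these three points. So the function field of $Y/G$ is $\CC(z^3)=\CC(x)$, where $x=2z^3/(z^3-1)$. Equivalently, $z^3=x/(x-2)$.

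By Kummer theory $\CC(Y)=\CC(z,y)$, where $y\circ a=\zeta y$ and $y^q=f(z)\in\CC(z)$. Let $e_j$ be the order of $y$ at $Q_j$, which is also the order of $f$ at $\omega^j$. Comparing leading terms in $y\circ a=\zeta y$ and using \eqref{rot}, we get $e_j\equiv k^j\bmod q$. Over all other points $Y\to Z$ is unramified, so the order of $f$ there is divisible by $q$. Hence $f$ equals $(z-1)(z-\omega)^k(z-\omega^2)^{k^2}$ times a $q$-th power, which we absorb into $y$. This proves (5).

In particular $Y$ is determined by $q$ and $k$. The two elements of order $3$ modulo $q$ are exchanged on replacing $b$ by $b^{-1}$, which changes neither $G$ nor $H$. So $Y$ depends only on $q$. With the existence shown in 3.1, this proves (2) and completes the proof of Theorem \ref{thm1}. \qed

\section{Curves with Galois group $G_m$}

\subsection{The curves}
Put $g=2^{m-2}$, so that $a$ has order $4g$ and $d=2g-1$. The involution $\iota=a^{2g}$ is central. Since $g$ is even,
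\begin{equation}\label{rel}
(ab)^2=a^{1+d}=\iota,\qquad a^gba^{-g}=a^{g(1-d)}b=\iota b .
\end{equation}
Thus $ab$ has order $4$, and it is conjugate under $a^g$ to $\iota ab=(ab)^{-1}$. Riemann's existence theorem, applied to $a,b,(ab)^{-1}$, gives part (1) of Theorem \ref{thm2}.

Let $Y$ be any such covering. Its indices are $4g,2,4$, so $g(Y)=g$ by the Hurwitz formula. The involution $\iota$ fixes the $2$ points over the first branch point and the $2g$ points over the third. Having $2g+2$ fixed points, it is the hyperelliptic involution.

On $Y/\langle\iota\rangle\simeq\PP^1$, $a$ induces an automorphism of order $2g$ which fixes the images of the first two of these points. Choose a coordinate $x$ that puts them at $0$ and $\infty$, and puts another branch point of $Y\to Y/\langle\iota\rangle$ at $1$. Then $a$ multiplies $x$ by a primitive $2g$-th root of unity. So the $2g+2$ branch points are $0$, $\infty$ and the $2g$-th roots of unity, and $Y$ is the curve
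$$
y^2=x(x^{2g}-1).
$$
The curve $X$ is a double covering of $Y/\langle b,\iota\rangle$, which is a quotient of $\PP^1$ and so has genus $0$. This proves (5).

\subsection{The Jacobians $JY$ and $JX$}
The equation shows that $a(x,y)=(\xi^2x,\xi y)$ for some primitive $4g$-th root of unity $\xi$. (The field $K_m$ is Galois over $\QQ$, so it does not depend on the choice of $\xi$.) On the basis $x^{\nu-1}dx/y$, $1\le\nu\le g$, of $H^0(Y,\omega_Y)$, the eigenvalues of $a^*$ are $\xi^{2\nu-1}$. Together with their complex conjugates, these run once through the primitive $4g$-th roots of unity. This is condition (i) of Proposition \ref{crit}.

For odd $u$ we have
$$
\tr(a^u)=\sum_{\nu=1}^g\xi^{u(2\nu-1)}=\frac{-2}{\xi^u-\xi^{-u}} .
$$
The solutions of $w-w^{-1}=\xi-\xi^{-1}$ are $\xi$ and $-\xi^{-1}=\xi^d$. This gives condition (ii), and it also shows that $K_m=\QQ(\xi-\xi^{-1})$ is the fixed field of $\xi\mapsto\xi^d$.

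By Proposition \ref{crit}, $JX$ is simple of dimension $2^{m-3}$, $\End_\QQ(JX)\simeq K_m$, and $JY\sim JX^2$. This proves (3), and the assertions about $X$ in (2) and (4).

\subsection{The Prym variety}
Let $\pi:Y\to X$ be the quotient map. On $JY$ we have $P=\im(1-b)$, $\pi^*JX=\im(1+b)$ and $\iota=-1$. So \eqref{rel} gives
$$
P=\im(1+\iota b)=\im\bigl(a^g(1+b)a^{-g}\bigr)=a^g(\pi^*JX).
$$
The covering $\pi$ is ramified, because $b$ occurs in the monodromy, and $a^g$ preserves the canonical polarization of $JY$. By (D), $a^g\circ\pi^*:JX\to P$ is an isomorphism, under which the polarization induced on $P$ is twice the principal polarization of $JX$. Hence $P\simeq JX$ as principally polarized abelian varieties. This gives the remaining assertions of (2) and (4), and completes the proof of Theorem \ref{thm2}. \qed

\end{document}
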